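\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newcommand{\NP}{\textbf{NP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Almost}[2]{\textsc{AlmostEmbed}_{#1\rightarrow #2}}
\DeclareMathOperator{\interior}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\title{Almost embeddability in $\R^3$ is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A map of a simplicial complex is an almost embedding if disjoint simplices have disjoint images. We show that it is \NP-hard to decide whether a $2$-dimensional complex has an almost embedding in $\R^3$. Three was the one ambient dimension for which neither an efficient algorithm nor a hardness reduction was available. The main ingredient is a theorem of Hanani--Tutte type: a compact orientable $3$-manifold with boundary embeds in $\R^3$ as soon as the $2$-skeleton of an explicit, linear size subdivision of it almost embeds. We also obtain \NP-hardness for recognizing quasi-embeddable polyhedra and nerves of good covers in $\R^3$. The proof combines a winding number argument with Gabai's theorem on the singular Thurston norm and the Poincar\'e conjecture.
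\end{abstract}

\section{Introduction}

Let $K$ be a finite simplicial complex. A continuous map $f\colon K\to\R^d$ is an \emph{almost embedding} if $f(\sigma)\cap f(\tau)=\emptyset$ whenever $\sigma$ and $\tau$ are disjoint simplices of $K$. We write $\Almost{k}{d}$ for the problem of deciding whether a given complex of dimension at most $k$ has an almost embedding in $\R^d$. Many classical non-embeddability results, such as the van Kampen--Flores theorem and the topological Radon theorem, are in fact statements about almost embeddings. The algorithmic problem is discussed in~\cite{st} and~\cite[Section~11]{ams}.

In some dimensions, almost embeddability is the same as embeddability. An almost embedding gives a $\Z_2$-equivariant map from the \emph{deleted product} $\{(x,y)\in K\times K: x\neq y\}$ to $\Sp^{d-1}$. Such a map guarantees an embedding when $2d\geq 3k+3$, by the Haefliger--Weber theorem~\cite{weber}, and also when $d=2$~\cite{sk98}. In these cases $\Almost{k}{d}$ can be solved in polynomial time~\cite{ckv,gr}. In the other direction, Skopenkov and Tancer~\cite{st}, building on the work of Matou\v{s}ek, Tancer and Wagner on embeddings~\cite{mtw}, proved that $\Almost{k}{d}$ is \NP-hard for $k\geq2$ and $d=3k/2+1$. Alkin~\cite{alkin} extended their reduction, subject to a general position statement, to $k+2\leq d\leq 3k/2+1$. Since hardness persists when $k$ increases, this accounts for all the remaining cases with $d\geq4$.

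These reductions rest on higher dimensional Borromean rings and require codimension at least two, so they say nothing about $d=3$. For genuine embeddings in $\R^3$ much more is known: the problem is decidable, by work of Matou\v{s}ek, Sedgwick, Tancer and Wagner~\cite{mstw}, and de~Mesmay, Rieck, Sedgwick and Tancer~\cite{mrst} showed that it is \NP-hard. The hardness proof uses the fact that the embeddings of a $3$-manifold bounded by tori are governed by its Dehn fillings. This is not available for an almost embedding, in which a triangle may cross itself and its neighbors in an arbitrarily complicated way. Nor can the deleted product serve as a substitute, since it does not even distinguish a ball from a homology ball~\cite{gs}.

\paragraph*{Our results.} We prove hardness in the missing dimension.

\begin{theorem}\label{T:main}
$\Almost{2}{3}$ and $\Almost{3}{3}$ are \NP-hard. More precisely, it is \NP-hard to distinguish the $2$-complexes that embed in $\R^3$ from those that have no almost embedding in $\R^3$.
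\end{theorem}

The theorem is a consequence of a purely topological statement. In Section~\ref{S:reduction} we define \emph{collared} triangulations. Any triangulation of a $3$-manifold becomes collared after adding four layers of prisms along the boundary and subdividing barycentrically once. For a collared triangulation $T$, we let $K(T)$ be the $2$-skeleton of the barycentric subdivision of $T$.

\begin{theorem}\label{T:HT}
Let $T$ be a collared triangulation of a compact connected orientable $3$-manifold $M$ with nonempty boundary. Then $M$ embeds in $\R^3$ if and only if $K(T)$ has an almost embedding in $\R^3$.
\end{theorem}

The closest earlier results that we know of are those of Ferry~\cite{ferry} and, in dimension three, Jakobsche~\cite{jakobsche}, on replacing maps with small fibers, or finely controlled homotopy equivalences, by homeomorphisms. These concern maps defined on a whole manifold, and the amount of control that they require depends on the manifold. For our purposes it is essential that the map is given only on a $2$-skeleton, and that a fixed number of subdivisions suffices.

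Theorem~\ref{T:HT} also applies to other relaxations of embeddability. A compact polyhedron \emph{quasi-embeds} in $\R^d$ if, for every $\varepsilon>0$, it has a map to $\R^d$ all of whose fibers have diameter less than $\varepsilon$; see~\cite{ms,sss}. A \emph{good cover} in $\R^d$ is a finite family of nonempty open sets such that the intersection of any nonempty subfamily is empty or contractible. Tancer and Tonkonog~\cite{tt} proved that nerves of good covers in $\R^d$ cannot be recognized algorithmically when $d\geq5$. The following corollary is proved in Section~\ref{S:corollary}.

\begin{cor}\label{C:main}\leavevmode
\begin{enumerate}[(a)]
\item It is \NP-hard to decide whether a $2$-complex quasi-embeds in $\R^3$.
\item It is \NP-hard to decide whether a $3$-complex is the nerve of a good cover in $\R^3$.
\item There is a $2$-complex whose deleted product maps equivariantly to $\Sp^2$, but which has no almost embedding in $\R^3$.
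\end{enumerate}
\end{cor}

Part~(c) strengthens the example of Gon\c{c}alves and Skopenkov~\cite{gs}, which rules out only embeddings. In higher dimensions, statements of this kind are derived in~\cite{st,alkin} from the hypothesis $\mathbf{P}\neq\NP$. We do not know whether $\Almost{2}{3}$ is decidable.

\paragraph*{Outline and techniques.} Starting from an almost embedding $f$ of $K(T)$ in $\Sp^3$, we make no attempt to remove its singularities. Instead, we build a map $r$ in the opposite direction. On the image of $f$, it comes from a partition of unity, as in Eilenberg's construction of a homotopy left inverse for a map with small fibers~\cite{eilenberg}. We then extend $r$ over every region around which the boundary of some tetrahedron has nonzero winding number. Adding up the winding numbers shows that no holes remain away from the boundary of $M$, and that $r$ has degree $\pm1$.

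At this stage the preimage of a surface parallel to $\partial M$ may have very large genus. However, $f$ provides a singular surface of the correct genus, and Gabai's theorem turns it into an embedded one. The regions of $\Sp^3$ cut off by these embedded surfaces can be glued to $M$. This produces a closed manifold which receives a map of degree $\pm1$ from $\Sp^3$, and which is therefore $\Sp^3$.

\section{Preliminaries}

All complexes are finite, and we do not distinguish between a complex and its underlying space. Embeddings, submanifolds and collars are piecewise linear (PL). By a \emph{$3$-manifold} we mean a compact, connected and oriented one. A $3$-manifold with nonempty boundary embeds in $\R^3$ if and only if it embeds in $\Sp^3$. Every sufficiently close approximation of an almost embedding is again an almost embedding, so almost embeddings may be taken to be PL. They map disjoint subcomplexes to disjoint sets.

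\subsection{Triangulations, degrees and surfaces}

\paragraph{Dual cells.} A complex is \emph{flag} if every set of pairwise adjacent vertices spans a simplex. The barycentric subdivision $T'$ of any complex $T$ is flag. For a vertex $v$ of $T$, the \emph{dual cell} $D_v$ is the union of the simplices of $T'$ that contain $v$. Equivalently, it is the set of points whose barycentric coordinate at $v$ is at least as large as all the others. The dual cells cover $T$, and the second description gives the following two facts.
\begin{enumerate}[(D1)]
\item If $v$ and $w$ are distinct and not adjacent, then $D_v\cap D_w=\emptyset$.
\item If $w$ is not a vertex of the simplex $\sigma\in T$, then $D_w\cap\sigma=\emptyset$.
\end{enumerate}

\paragraph{Degrees.} Let $\Omega\subset\Sp^3$ be open, let $r\colon\Omega\to M$ be a map to a $3$-manifold, and let $x\in\interior M$ be a point with compact preimage. The \emph{degree of $r$ over $x$}, denoted $\deg_x r$, is the image of the orientation class under
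\[
r_*\colon H_3(\Omega,\Omega\setminus r^{-1}(x))\longrightarrow H_3(M,M\setminus\{x\})=\Z .
\]
It depends only on the restriction of $r$ to a neighborhood of $r^{-1}(x)$. The degree of a map $(Y,\partial Y)\to(M,\partial M)$ between $3$-manifolds equals its degree over any interior point; see~\cite[Section~VIII.4]{dold}. Recall also that a map of degree $\pm1$ between closed connected oriented manifolds is surjective on fundamental groups.

\paragraph{The Thurston norm.} For a closed oriented surface $\Sigma$, let $\chi_-(\Sigma)$ be the sum of $\max\{0,-\chi(\Sigma_0)\}$ over the components $\Sigma_0$ of $\Sigma$. Gabai proved that the singular and embedded Thurston norms coincide. We use this in the following form.

\begin{theorem}[{Gabai~\cite[Corollary~6.18]{gabai}}]\label{T:gabai}
Let $N$ be a $3$-manifold, $F$ a closed oriented surface and $f\colon F\to N$ a map. Then $f_*[F]\in H_2(N;\Z)$ is represented by a closed oriented surface $\Sigma$ embedded in $N$, possibly disconnected, with $\chi_-(\Sigma)\leq\chi_-(F)$.
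\end{theorem}

\paragraph{A criterion for embeddability.} We will recognize that a manifold embeds by means of the next lemma. It relies on Perelman's proof of the Poincar\'e conjecture (see~\cite{mt}): a closed simply connected $3$-manifold is homeomorphic, and hence PL homeomorphic, to $\Sp^3$.

\begin{lemma}\label{L:domination}
Let $M$ be a $3$-manifold with boundary components $F_1,\dots,F_n$. Let $C_1,\dots,C_n\subset\Sp^3$ be disjoint $3$-manifolds with connected boundaries $\Sigma_1,\dots,\Sigma_n$, and let $Y=\Sp^3\setminus\bigcup_i\interior C_i$. Suppose that $\chi_-(\Sigma_i)\leq\chi_-(F_i)$ for every $i$, and that there is a map $\rho\colon Y\to M$ of degree $\pm1$ with $\rho(\Sigma_i)\subset F_i$ for every $i$. Then $M$ embeds in $\Sp^3$.
\end{lemma}

\begin{proof}
By Alexander duality, the complement of $\bigcup_i\Sigma_i$ has $n+1$ components, so $Y$ is connected. Taking boundaries in $\rho_*[Y]=\pm[M]$, we see that each restriction $\rho\colon\Sigma_i\to F_i$ has degree $\pm1$.

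Suppose that $F_i$ is not a sphere. The restriction is surjective on fundamental groups, so the genus of $\Sigma_i$ is at least that of $F_i$. The inequality $\chi_-(\Sigma_i)\leq\chi_-(F_i)$ then forces the two genera to be equal. Surface groups are Hopfian, so the restriction induces an isomorphism of fundamental groups. By Nielsen's theorem, it is homotopic to a PL homeomorphism. After a homotopy of $\rho$ as a map of pairs, we may assume that it is one. We attach a copy of $C_i$ to $F_i$ by this homeomorphism, and we extend $\rho$ over $C_i$ by the identity.

If $F_i$ is a sphere, we attach a ball to $F_i$. As the ball is contractible, $\rho|_{\Sigma_i}$ extends to a map from $C_i$ to this ball.

We have obtained a closed $3$-manifold $Z\supset M$ and a map $\Sp^3\to Z$. The extensions create no new preimages of points of $\interior M$, so this map has degree $\pm1$. Hence $Z$ is simply connected, and $Z\cong\Sp^3$.
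\end{proof}

\subsection{NP-hardness}

We reduce from \textsc{3-SAT} through the following theorem.

\begin{theorem}[de Mesmay, Rieck, Sedgwick and Tancer~\cite{mrst}]\label{T:mrst}
Given a $3$-CNF formula $\Phi$, one can compute in polynomial time a triangulation of a $3$-manifold $M_\Phi$ with nonempty boundary, such that $M_\Phi$ embeds in $\Sp^3$ if and only if $\Phi$ is satisfiable.
\end{theorem}

\section{The reduction}\label{S:reduction}

\begin{definition}
A simplicial triangulation $T$ of a $3$-manifold $M$ is \emph{collared} if it is flag, and there is a decomposition
\[
M=M_0\cup(F\times[0,4]),\qquad F\times\{0\}=\partial M_0,\qquad F\times\{4\}=\partial M,
\]
into a $3$-manifold $M_0$ and a collar, such that $F\times\{t\}$ is a subcomplex of $T$ for $t=0,\dots,4$.
\end{definition}

\paragraph{The complex.} Given $\Phi$, we start from the triangulation of $M_0=M_\Phi$ provided by Theorem~\ref{T:mrst}. After two barycentric subdivisions if needed, it is simplicial. Let $F=\partial M_0$. We order the vertices of $F$ and use this order to split each prism $\tau\times[t,t+1]$, for $\tau$ a triangle of $F$ and $t=0,\dots,3$, into three tetrahedra in the usual way. We attach $F\times[0,4]$ to $M_0$ and subdivide barycentrically. The result is a collared triangulation $T_\Phi$ of a manifold PL homeomorphic to $M_\Phi$. The output of the reduction is the $2$-complex $K(T_\Phi)$. Each step multiplies the number of simplices by at most a constant, so it is computed in polynomial time.

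\begin{notation}
In Sections~\ref{S:easy}--\ref{S:inverse}, $T$ is an arbitrary collared triangulation of a $3$-manifold $M$ with nonempty boundary. We use the following notation.
\begin{itemize}
\item[] $K=K(T)$ is the $2$-skeleton of $T'$. It contains the $2$-skeleton of $T$. If $L$ is a connected subcomplex of $T$ or of $T'$, then $K\cap L$ is connected.
\item[] $F_1,\dots,F_n$ are the components of $F$. We write $F^t=F\times\{t\}$ and $F_i^t=F_i\times\{t\}$.
\item[] $M_t=M_0\cup(F\times[0,t])$. For $t=0,\dots,4$ this is a subcomplex of $T$, and it contains every simplex that meets its interior.
\item[] $p\colon M\to M_0$ is the retraction that sends $(y,t)\in F\times[0,4]$ to $(y,0)$. We identify $F$ with $F^0$.
\end{itemize}
\end{notation}

\section{$M$ embeds $\Rightarrow K$ almost embeds}\label{S:easy}

\begin{proposition}\label{P:easy}
If $M$ embeds in $\Sp^3$, then $K$ embeds, and hence almost embeds, in $\R^3$.
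\end{proposition}

\begin{proof}
Since $\partial M\neq\emptyset$, the image of $M$ misses a point of $\Sp^3$. We remove this point and restrict the embedding to $K$.
\end{proof}

\section{$M$ embeds $\Leftarrow K$ almost embeds}\label{S:hard}

\begin{proposition}\label{P:hard}
If $K$ has an almost embedding in $\Sp^3$, then $M$ embeds in $\Sp^3$.
\end{proposition}

Propositions~\ref{P:easy} and~\ref{P:hard} together prove Theorem~\ref{T:HT}. Combined with Theorem~\ref{T:mrst}, they show that $K(T_\Phi)$ embeds in $\R^3$ when $\Phi$ is satisfiable, and has no almost embedding in $\R^3$ otherwise. This proves Theorem~\ref{T:main}.

For this section and the next, we fix a PL almost embedding $f\colon K\to\Sp^3$. The properties of the map in the opposite direction are collected in the following statement, whose proof occupies Section~\ref{S:inverse}.

\begin{proposition}\label{P:inverse}
There are compact sets $X_0\subset X\subset\Sp^3$, a map $r\colon X\to M$ and a component $\Omega$ of $\Sp^3\setminus f(F^3)$ with the following properties.
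\begin{enumerate}[(i)]
\item $f(K)\subset X$, and $r(f(K\cap\sigma))\subset\sigma$ for every simplex $\sigma\in T$.
\item $X_0$ is connected, it contains $f(K\cap M_0)$ and $r^{-1}(\interior M_0)$, and $r(X_0)\subset M_0$.
\item $r^{-1}(\interior M_2)\subset\Omega\subset X$.
\item $\deg_x(r|_\Omega)=\pm1$ for some point $x\in\interior M_0$.
\end{enumerate}
\end{proposition}

Taking this for granted, we construct the data required by Lemma~\ref{L:domination}. For $i=1,\dots,n$, let
\[
W_i=r^{-1}\bigl(F_i\times(0,2)\bigr).
\]
These sets are pairwise disjoint. By~(iii) they are open subsets of $\Omega$, and hence of $\Sp^3$. By~(ii) they are disjoint from $X_0$.

\begin{claim}\label{clm:surface}
For every $i$, there is a closed connected oriented surface $\Sigma_i$ embedded in $W_i$ such that $\chi_-(\Sigma_i)\leq\chi_-(F_i)$ and the map $p\circ r\colon\Sigma_i\to F_i$ has nonzero degree.
\end{claim}

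\begin{proof}
The surface $F_i^1$ is a subcomplex of $T$ and is contained in $K$. By~(i), the map $r\circ f$ sends each of its simplices into itself. Thus $f(F_i^1)\subset W_i$, and the restriction of $r\circ f$ to $F_i^1$ is linearly homotopic to the identity. Consequently, $p\circ r\colon W_i\to F_i$ takes $f_*[F_i^1]$ to $[F_i]$.

We apply Theorem~\ref{T:gabai} in a regular neighborhood of $f(F_i^1)$ contained in $W_i$. It gives an embedded surface $\Sigma$ representing $f_*[F_i^1]$, with $\chi_-(\Sigma)\leq\chi_-(F_i)$. The degrees of $p\circ r$ on the components of $\Sigma$ add up to $1$. We let $\Sigma_i$ be a component on which the degree is nonzero.
\end{proof}

The complement of $\Sigma_i$ in $\Sp^3$ has two components, and the connected set $X_0$ lies in one of them. Let $C_i$ be the closure of the other one. It is a $3$-manifold with boundary $\Sigma_i$.

\begin{claim}\label{clm:outside}
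If $j\neq i$, then $f(F_j^3)\cap C_i=\emptyset$.
\end{claim}

\begin{proof}
The set $L=M\setminus(F_i\times(0,4])$ is a connected subcomplex of $T$, so $f(K\cap L)$ is connected. By~(i), $r$ maps it into $L$, so it avoids $W_i$ and in particular $\Sigma_i$. It meets $X_0$ by~(ii). It is therefore disjoint from $C_i$, and it contains $f(F_j^3)$.
\end{proof}

\begin{claim}\label{clm:inside}
For every $i$, we have $f(F_i^3)\subset\interior C_i$.
\end{claim}

\begin{proof}
The set $f(F_i^3)$ is connected, and it avoids $\Sigma_i$ because $\Sigma_i\subset\Omega$. If the claim fails, it is therefore disjoint from $C_i$. By Claim~\ref{clm:outside}, the connected set $C_i$ then avoids all of $f(F^3)$. Since it meets $\Omega$, it is contained in $\Omega$, and by~(iii) the map $r$ is defined on all of $C_i$.

Now $C_i$ is disjoint from $X_0$, which contains $r^{-1}(\interior M_0)$. Hence $r(C_i)\subset F\times[0,4]$, and by connectedness $r(C_i)\subset F_i\times[0,4]$. Thus $p\circ r\colon\Sigma_i\to F_i$ extends over $C_i$ and has degree zero. This contradicts Claim~\ref{clm:surface}.
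\end{proof}

\begin{claim}\label{clm:disjoint}
The manifolds $C_1,\dots,C_n$ are pairwise disjoint.
\end{claim}

\begin{proof}
Let $i\neq j$. The surface $\Sigma_j$ is connected and avoids $\Sigma_i$, so it lies either in $\interior C_i$ or outside $C_i$. In the first case, the connected set $\Sp^3\setminus\interior C_i$ avoids $\Sigma_j$ and contains $X_0$, so it is disjoint from $C_j$. This gives $f(F_j^3)\subset C_j\subset C_i$ by Claim~\ref{clm:inside}, contrary to Claim~\ref{clm:outside}. Hence $\Sigma_j\cap C_i=\emptyset$, and symmetrically $\Sigma_i\cap C_j=\emptyset$. The connected set $C_i$ thus avoids $\partial C_j$ and has points outside $C_j$, so it is disjoint from $C_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:hard}]
Let $Y=\Sp^3\setminus\bigcup_i\interior C_i$. By Claim~\ref{clm:disjoint} and Alexander duality, it is a connected manifold with boundary $\bigcup_i\Sigma_i$. It avoids $f(F^3)$ by Claim~\ref{clm:inside}, and it meets $\Omega$, so $Y\subset\Omega\subset X$. We may therefore define
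\[
\rho=p\circ r\colon Y\longrightarrow M_0 .
\]
This map sends $\Sigma_i$ to $F_i$. Let $x$ be the point in~(iv). By~(ii) we have $r^{-1}(x)\subset X_0\subset\interior Y$. Hence $\rho^{-1}(x)=r^{-1}(x)$, and the maps $\rho$ and $r$ agree near this set. It follows that $\rho$ has degree $\pm1$. Since $\chi_-(\Sigma_i)\leq\chi_-(F_i)$, Lemma~\ref{L:domination} shows that $M_0$ embeds in $\Sp^3$. Finally, $M$ is PL homeomorphic to $M_0$.
\end{proof}

\section{The inverse map has degree $\pm1$}\label{S:inverse}

It remains to prove Proposition~\ref{P:inverse}. The map $f$ is not defined on the whole of any tetrahedron, and we cannot assume that it has a reasonable extension. We use $3$-chains in place of the missing images.

For a vertex $v$ of $T$, let $E_v=f(K\cap D_v)$. These compact sets cover $f(K)$. Since $f$ is an almost embedding, (D1) and (D2) give
\begin{align}
E_v\cap E_w&=\emptyset &&\text{if $v$ and $w$ are distinct and not adjacent,}\label{e:EE}\\
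E_w\cap f(K\cap\sigma)&=\emptyset &&\text{if $w$ is not a vertex of $\sigma\in T$.}\label{e:Es}
\end{align}

Fix a triangulation of $\Sp^3$ for which $f$ is simplicial on a subdivision of $K$, and let $f_\#$ be the induced map on integral chains. We regard a simplicial $3$-chain $c$ in $\Sp^3$ as an integer valued function on the positively oriented tetrahedra. If $\partial c$ is supported in a subcomplex $B$, then two tetrahedra that share a point outside $B$ have the same coefficient. In this way $c$ defines a locally constant function on $\Sp^3\setminus B$. We write $|c|$ for the union of the closed tetrahedra with nonzero coefficient.

A tetrahedron of $T$ is \emph{inner} if it is contained in $M_3$. We give it the orientation of $M$.

\begin{claim}\label{clm:chains}
For every inner tetrahedron $\Delta$, there is a $3$-chain $c_\Delta$ in $\Sp^3$ such that $\partial c_\Delta=f_\#(\partial\Delta)$, and $|c_\Delta|\cap E_w=\emptyset$ whenever $w$ is not a vertex of $\Delta$.
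\end{claim}

\begin{proof}
The union of the dual cells of the four vertices of $\Delta$ is the derived neighborhood of $\Delta$. As $\Delta$ is a full subcomplex, this is a regular neighborhood, hence a ball. It lies in $\interior M$ by~(D2). The closure of its complement is $A=\bigcup_{w\notin\Delta}D_w$, which is therefore connected. It follows that
\[
f(K\cap A)=\bigcup_{w\notin\Delta}E_w
\]
is connected. By~\eqref{e:Es} it avoids $f(\partial\Delta)$, so it lies in a single component of $\Sp^3\setminus f(\partial\Delta)$.

Since $H_2(\Sp^3)=0$, the cycle $f_\#(\partial\Delta)$ bounds a $3$-chain. After adding a multiple of the fundamental cycle of $\Sp^3$, this chain vanishes on the component just found. We let $c_\Delta$ be the result.
\end{proof}

For each simplex $\sigma\in T$, we define
\[
P_\sigma=\begin{cases}
f(K\cap\sigma)\cup|c_\sigma|&\text{if $\sigma$ is an inner tetrahedron,}\\
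f(K\cap\sigma)&\text{otherwise.}
\end{cases}
\]
These sets are compact. They are also connected, because $|c_\Delta|$ is the closure of a union of components of $\Sp^3\setminus f(\partial\Delta)$, and the closure of each such component meets $f(\partial\Delta)$. By~\eqref{e:Es} and Claim~\ref{clm:chains},
\begin{equation}\label{e:EP}
E_w\cap P_\sigma=\emptyset\qquad\text{if $w$ is not a vertex of $\sigma$.}
\end{equation}
We set
\[
X=\bigcup_{\sigma\in T}P_\sigma,\qquad X_t=\bigcup_{\sigma\subset M_t}P_\sigma\quad(t=0,1,2).
\]
Each $X_t$ is connected, since it contains the connected set $f(K\cap M_t)$ and each $P_\sigma$ in the union meets this set.

\begin{claim}\label{clm:map}
There is a map $r\colon X\to M$ such that $r(P_\sigma)\subset\sigma$ for every $\sigma\in T$.
\end{claim}

\begin{proof}
By compactness, there are open neighborhoods $U_v\supset E_v$ in $\Sp^3$ such that \eqref{e:EE} and~\eqref{e:EP} remain true with the sets $U_v$ in place of the sets $E_v$. Let $(\varphi_v)$ be a partition of unity on $f(K)$ subordinate to the cover $(U_v)$. For $y\in f(K)$, the vertices $v$ with $\varphi_v(y)>0$ are pairwise adjacent. They span a simplex, because $T$ is flag. The formula
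\[
r(y)=\sum_v\varphi_v(y)\,v
\]
thus defines a continuous map $r\colon f(K)\to M$. If $y\in f(K)\cap P_\sigma$, then $\varphi_w(y)=0$ for every $w\notin\sigma$, so $r(y)\in\sigma$.

Each chain $c_\Delta$ is constant on each component of $\Sp^3\setminus f(K)$. Hence $X\setminus f(K)$ is a union of finitely many such components, and each of them is either contained in $|c_\Delta|$ or disjoint from it. Let $Q$ be one of them, and let $\sigma_Q$ be the intersection of all inner tetrahedra $\Delta$ with $Q\subset|c_\Delta|$. The frontier of $Q$ is nonempty, and it lies in $f(K)\cap P_\Delta$ for each of these tetrahedra. Therefore $r$ maps it into $\sigma_Q$. In particular $\sigma_Q$ is a nonempty simplex, and by the Tietze extension theorem $r$ extends to a map $\overline Q\to\sigma_Q$. Making this extension for every $Q$ gives the required map.
\end{proof}

\begin{claim}\label{clm:levels}
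For $t=0,1,2$ we have $r^{-1}(\interior M_t)\subset X_t\subset r^{-1}(M_t)$. Moreover, $X_2$ is disjoint from $f(F^3)$.
\end{claim}

\begin{proof}
The second inclusion is immediate from Claim~\ref{clm:map}. For the first, suppose that $y\in P_\sigma$ and $r(y)\in\interior M_t$. Then $\sigma$ meets $\interior M_t$, so $\sigma\subset M_t$ and $y\in X_t$.

The set $f(F^3)$ is covered by the sets $E_w$, where $w$ ranges over the vertices of $F^3$. None of these vertices belongs to a simplex of $M_2$, so the last assertion follows from~\eqref{e:EP}.
\end{proof}

Let $\Omega$ be the component of $\Sp^3\setminus f(F^3)$ that contains the connected set $X_2$. Fix a tetrahedron $\Delta_0\subset M_0$ of $T$ and a point $x$ in its interior. By Claim~\ref{clm:levels}, $r^{-1}(x)$ is a compact subset of $\Omega$. So far, $r$ has been defined only on the image of $f$ and on the supports of the chains. The next claim says that these leave no gap in $\Omega$.

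\begin{claim}\label{clm:degree}
We have $\Omega\subset X$ and $\deg_x(r|_\Omega)=\pm1$.
\end{claim}

\begin{proof}
Let $c=\sum_\Delta c_\Delta$, the sum being taken over all inner tetrahedra. Then $|c|\subset X$ and $\partial c=f_\#(\partial M_3)$, which is supported in $f(F^3)$. Hence $c$ takes a constant value $\kappa\in\Z$ on $\Omega$.

For each inner tetrahedron $\Delta$, the map $r$ sends the pair $(P_\Delta,f(\partial\Delta))$ to $(\Delta,\partial\Delta)$. The restriction of $r\circ f$ to $\partial\Delta$ preserves every face, so it is homotopic to the identity of $\partial\Delta$. Thus
\[
\partial\, r_*[c_\Delta]=(r\circ f)_*[\partial\Delta]=[\partial\Delta],
\]
which means that $r_*[c_\Delta]$ is the positive generator of $H_3(\Delta,\partial\Delta)$. Only $\Delta_0$ contains $x$. Summing over $\Delta$, we find that
\begin{equation}\label{e:one}
r_*\colon H_3\bigl(X,X\setminus r^{-1}(x)\bigr)\longrightarrow H_3(M,M\setminus\{x\})=\Z\qquad\text{sends $[c]$ to $1$.}
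\end{equation}

If $\kappa$ were zero, then $|c|$ would be disjoint from $\Omega$, and hence from $r^{-1}(x)$. The class $[c]$ would then vanish, contradicting~\eqref{e:one}. So $\kappa\neq0$, and $\Omega\subset|c|\subset X$.

By excision, the domain of the homomorphism in~\eqref{e:one} is now $H_3(\Omega,\Omega\setminus r^{-1}(x))$. In this group, $[c]$ is $\kappa$ times the orientation class, because $c-\kappa[\Sp^3]$ is supported outside $\Omega$. Therefore~\eqref{e:one} reads $\kappa\cdot\deg_x(r|_\Omega)=1$, and both factors are $\pm1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:inverse}]
Property~(i) follows from Claim~\ref{clm:map}. Property~(ii) follows from the construction of $X_0$ and Claim~\ref{clm:levels}. Properties~(iii) and~(iv) follow from Claims~\ref{clm:levels} and~\ref{clm:degree}.
\end{proof}

\section{Proof of Corollary~\ref{C:main}}\label{S:corollary}

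\paragraph{Quasi-embeddings.} If $\Phi$ is satisfiable, then $K(T_\Phi)$ embeds in $\R^3$, and so it quasi-embeds. Conversely, let $\varepsilon>0$ be smaller than the distance between any two disjoint simplices of $K(T_\Phi)$. A map whose fibers have diameter less than $\varepsilon$ is an almost embedding. If there is such a map to $\R^3$, then $\Phi$ is satisfiable by Theorems~\ref{T:HT} and~\ref{T:mrst}. This proves~(a).

\paragraph{Good covers.} Let $T=T_\Phi$, let $M$ be its underlying manifold, and let $T''$ be its second barycentric subdivision. We show that $T''$ is the nerve of a good cover in $\R^3$ if and only if $\Phi$ is satisfiable.

If $\Phi$ is satisfiable, we may assume that $M\subset\R^3$. The open stars of the vertices of $T''$ form an open cover of $M$ with nerve $T''$. Each nonempty intersection is the open star of a simplex, so it is a contractible manifold, possibly with boundary. Its interior is then nonempty and contractible as well. Intersecting the open stars with $\interior M$ therefore gives a good cover in $\R^3$ with the same nerve.

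For the converse, we use the standard way of producing a map from a good cover (compare~\cite{tt}). Suppose that $T''$ is the nerve of a good cover in $\R^3$. The members $O_\tau$ of the cover are indexed by the simplices $\tau$ of $T'$. For a simplex $\sigma$ of $K(T)$, let $V_\sigma=\bigcup_{\tau\subset\sigma}O_\tau$. The nerve of this subfamily is the barycentric subdivision of $\sigma$, so $V_\sigma$ is contractible by the nerve theorem. By induction on the skeleta, we obtain a map $f\colon K(T)\to\R^3$ with $f(\sigma)\subset V_\sigma$ for every $\sigma$. If $\sigma_1$ and $\sigma_2$ are disjoint, then no face of $\sigma_1$ is equal or adjacent in $T''$ to a face of $\sigma_2$, so $V_{\sigma_1}\cap V_{\sigma_2}=\emptyset$. Thus $f$ is an almost embedding, and $\Phi$ is satisfiable. This proves~(b).

\paragraph{The deleted product.} Let $M$ be the Poincar\'e homology sphere with an open ball removed, and let $T$ be a collared triangulation of it. Gon\c{c}alves and Skopenkov~\cite{gs} proved that the deleted product of a homology $3$-ball has an equivariant map to $\Sp^2$. We restrict this map to the deleted product of $K(T)\subset M$. On the other hand, $M$ is bounded by a sphere and is not a ball, so it does not embed in $\R^3$, by Alexander's theorem. By Theorem~\ref{T:HT}, $K(T)$ has no almost embedding in $\R^3$. This proves~(c).\qed

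\end{document}
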